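# A short proof of the Iriye–Kishimoto decomposition of polyhedral products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that if the fat wedge filtration of the real moment-angle complex of $K$ is trivial, then the polyhedral product $\mathcal Z_K(C\underline X,\underline X)$ splits as a wedge, for arbitrary well-pointed spaces $X_i$. We prove this by showing directly that the attaching maps of the filtration are null-homotopic. The argument uses the homotopy extension property and one explicit homotopy.

## 1. Introduction

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\dots,m\}$, so that every singleton is a face. Let $X_1,\dots,X_m$ be spaces with nondegenerate basepoints. We base $[0,1]$ at $0$, write $CX=[0,1]\wedge X$ for the reduced cone, and identify $x\in X$ with $1\wedge x$. The polyhedral product is

$$\mathcal Z_K(C\underline X,\underline X)=\bigcup_{\sigma\in K}\Big(\prod_{i\in\sigma}CX_i\times\prod_{i\notin\sigma}X_i\Big)\subset\prod_{i=1}^m CX_i .$$

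Its *fat wedge filtration* is the filtration by the number of coordinates different from the basepoint. For $I\subset[m]$, put $K_I=\{\sigma\in K:\sigma\subset I\}$ and $\widehat X^I=\bigwedge_{i\in I}X_i$.

Taking every $X_i=S^0$ gives the real moment-angle complex $\mathbb R\mathcal Z_K$. Its fat wedge filtration is called *trivial* if the maps $\varphi_{K_I}$, recalled in Section 2, are null-homotopic for all nonempty $I\subset[m]$.

**Theorem** (Iriye–Kishimoto [IK2, Theorem 1.2]). *If the fat wedge filtration of $\mathbb R\mathcal Z_K$ is trivial, then for every $\underline X$ there is a homotopy equivalence*

$$\mathcal Z_K(C\underline X,\underline X)\simeq\bigvee_{\emptyset\ne I\subset[m]}|\Sigma K_I|\wedge\widehat X^I .$$

The $X_i$ need not be connected, and need not have the homotopy type of CW complexes.

### Previous work

Bahri, Bendersky, Cohen and Gitler [BBCG] proved the splitting for every $K$ after one suspension. Its desuspension for shifted complexes was treated in [GT] and [IK1].

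The only proof of the general theorem that I know is the original one, which has two stages. The first treats spaces with isolated basepoints and constructs a zigzag of equivalences that is strictly natural in $\underline X$. The second restores the basepoints one at a time. It uses three auxiliary families of spaces and iterated double mapping cylinders, and it must carry the naturality through the induction.

Iriye and Kishimoto later gave more direct arguments when every $X_i$ is a circle [IK3, Proposition 2.7] or a suspension [IK4, Proposition 4.3 and Corollary 4.5]. These describe $\prod X_i$ as the mapping cone of a higher Whitehead product, a description that is not available for general $X_i$.

### What is new

We prove directly, for each single $I$ and arbitrary $\underline X$, that if $\varphi_{K_I}$ is null-homotopic, then so is the attaching map of the corresponding stratum of $\mathcal Z_K(C\underline X,\underline X)$. The tool is the lemma in Section 3, which replaces both stages of the original proof. It needs no reduction to special spaces, no naturality, and no Whitehead products.

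The filtration and its attaching maps are due to [IK2], and the cubical cone in Section 2 is that of Buchstaber and Panov [BP]. We prove what we need about them. The lemma is in the spirit of James's retractile argument [J].

Sections 2–4 contain the whole proof. Section 5 recovers the naturality given by the original proof. It also shows that the filtration is always a cone decomposition up to homotopy, which was left open in [IK2, Section 4].

### Conventions and standard facts

Spaces are compactly generated and weak Hausdorff, so a finite product of quotient maps is a quotient map. An NDR pair is a closed pair with the homotopy extension property. A map to a based space is called *null* if it is freely homotopic to the constant map at the basepoint. We use two textbook facts about an NDR pair $(B,A)$.

**(F1)** If $(B',A')$ is an NDR pair, so is the product pair $(B\times B',\,A\times B'\cup B\times A')$. For any map $f\colon A\to Y$, the pair $(Y\cup_fB,Y)$ is an NDR pair. See [M, Chapter 6].

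**(F2)** If $f\simeq g\colon A\to Y$, then $Y\cup_fB\simeq Y\cup_gB$ relative to $Y$. Indeed, both are deformation retracts of $Y\cup_H(B\times[0,1])$, where $H$ is the homotopy. In particular, if $f$ is null, then $Y\cup_fB\simeq Y\vee B/A$ relative to $Y$.

## 2. The hypothesis in coordinates

For nonempty $I\subset[m]$, define three subspaces of the cube $[0,1]^I$:

$$
\begin{aligned}
D_I&=\{t:\ \{i:t_i<1\}\in K\},\\
L_I&=\{t:\ \{i:t_i<1\}\in K\text{ and some }t_i=0\},\\
R_I&=\{t:\ \{i:0<t_i<1\}\in K\text{ and some }t_i=0\}.
\end{aligned}
$$

In the coordinates $a_i=1-t_i$, the space $D_I$ consists of the vectors supported on a face of $K_I$, and $L_I$ is the part where $\max a_i=1$. Radial projection identifies $L_I$ with $|K_I|$, and $D_I$ is the unreduced cone on $L_I$. Thus $(D_I,L_I)$ is an NDR pair, $D_I$ contracts to a point of $L_I$, and $D_I/L_I\cong|\Sigma K_I|$.

The space $R_I$ is the filtration stage $\mathbb R\mathcal Z_{K_I}^{|I|-1}$ of [IK2], with $[-1,1]$ rescaled to $[0,1]$. By definition, $\varphi_{K_I}\colon|K_I|\to R_I$ is affine on each simplex of the barycentric subdivision, and sends the barycentre of $\sigma$ to the point where $a$ is the indicator vector of $\sigma$. A vector $a\ge0$ with maximum $1$ is uniquely a convex combination of indicator vectors of nested nonempty sets, namely its upper level sets. So $\varphi_{K_I}$ is a homeomorphism onto $L_I$ followed by the inclusion $L_I\subset R_I$.

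Every point of $R_I$ is joined to the origin within $R_I$: shrink the coordinates lying in $(0,1)$ to $0$, then shrink the others one at a time. Taking the origin as basepoint, the hypothesis of the theorem therefore says:

$$\text{the inclusion }L_I\to R_I\text{ is null for every nonempty }I\subset[m].\tag{H}$$

## 3. The lemma

**Lemma.** *Let $(D,L)$ be an NDR pair such that $D$ contracts to a point of $L$. Let $P=X_1\times\dots\times X_n$ be a product of spaces with nondegenerate basepoints, and put*

$$A=\{(t,x)\in D\times P:\ t\in L\text{ or some }x_i=*\}.$$

*If a map $f\colon A\to Y$ is null on $L\times P$, then $f$ is null.*

*Proof.* Put $F_k=\{(t,x)\in D\times P:x_k=*\}$. Filter $A$ by

$$A_0=L\times P,\qquad A_k=A_{k-1}\cup F_k,\qquad A_n=A.$$

The pair $(F_k,F_k\cap A_{k-1})$ is the product of $(D,L)$, the pairs $(X_i,*)$ for $i<k$, and the pairs $(X_i,\emptyset)$ for $i>k$. Hence $(A_k,A_{k-1})$ is an NDR pair by (F1).

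Suppose that $f$ is null on $A_{k-1}$. By homotopy extension, $f|_{A_k}\simeq g\circ q$, where $q\colon A_k\to A_k/A_{k-1}$ is the quotient map and $g$ is a based map. To complete the induction, it suffices to show that $q$ is null.

Write $x'$ for $x$ with its $k$-th coordinate replaced by $*$. For $(t,x)\in A_k$ we have

$$q(t,x)=q(t,x'),$$

because either $x=x'$ or both points lie in $A_{k-1}$. Let $c_s$ be a contraction of $D$ to a point of $L$, with $c_0=\mathrm{id}$. Then

$$(t,x)\longmapsto q\big(c_s(t),x'\big),\qquad 0\le s\le1,$$

is defined, since $(c_s(t),x')\in F_k$. This homotopy starts at $q$ and ends at the constant map to the basepoint. ∎

## 4. Proof of the theorem

Let $Z_I\subset\prod_{i\in I}CX_i$ be the polyhedral product over $K_I$. Regard it as a closed subspace of $Z_{[m]}=\mathcal Z_K(C\underline X,\underline X)$ by putting the basepoint in the other coordinates. Then $Z_\emptyset=*$ and $Z_I\cap Z_J=Z_{I\cap J}$.

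Fix a nonempty $I$. Let $Z_I'=\bigcup_{J\subsetneq I}Z_J$ be the part of $Z_I$ where some coordinate indexed by $I$ is the basepoint. Put $P=\prod_{i\in I}X_i$, and let $A\subset D_I\times P$ be the subspace in the lemma for the pair $(D_I,L_I)$. Define

$$\mu\colon[0,1]^I\times P\to\prod_{i\in I}CX_i,\qquad\mu(t,x)=(t_i\wedge x_i)_{i\in I}.$$

**Step 1: $Z_I$ is obtained from $Z_I'$ by attaching $D_I\times P$ along $\mu|_A$.**

For $\sigma\in K_I$, the map $\mu$ restricts to a product of quotient maps

$$[0,1]^\sigma\times\{1\}^{I\setminus\sigma}\times P\longrightarrow\prod_{i\in\sigma}CX_i\times\prod_{i\in I\setminus\sigma}X_i .$$

The sources and targets form finite closed covers of $D_I\times P$ and $Z_I$. Hence $\mu\colon D_I\times P\to Z_I$ is a quotient map.

The point $t_i\wedge x_i$ is the basepoint exactly when $t_i=0$ or $x_i=*$, and otherwise it determines $t_i$ and $x_i$. So the preimage of $Z_I'$ in $D_I\times P$ is $A$, and $\mu$ is injective on the complement of $A$. This proves Step 1.

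**Step 2: the attaching map $\mu|_A\colon A\to Z_I'$ is null.**

We have $\mu(R_I\times P)\subset Z_I'$, because $0\wedge x_i=*$ and $1\wedge x_i=x_i$ both lie in $X_i$, and every point of $R_I$ has a zero coordinate. By (H), there is a homotopy $h_s\colon L_I\to R_I$ from the inclusion to the constant map at the origin. Then

$$(t,x)\longmapsto\mu\big(h_s(t),x\big)$$

is a homotopy in $Z_I'$ from $\mu|_{L_I\times P}$ to the constant map at the basepoint. By the lemma, $\mu|_A$ is null.

**Step 3: assembling the wedge.**

Build $Z_{[m]}$ from $Z_\emptyset$ by adjoining the $Z_I$ one at a time, in order of nondecreasing $|I|$. If $Y$ is the union of those preceding $Z_I$, then $Y\cap Z_I=Z_I'$. By Steps 1 and 2 and (F2), there is a based homotopy equivalence

$$Y\cup Z_I\;=\;Y\cup_{\mu|_A}(D_I\times P)\;\simeq\;Y\vee\frac{D_I\times P}{A}.$$

The new summand is $(D_I/L_I)\wedge\widehat X^I\cong|\Sigma K_I|\wedge\widehat X^I$. The theorem follows by induction. ∎

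## 5. Two complements

Nothing in this section is needed for the theorem.

### Naturality

Write $Z(\underline X)$ and $W(\underline X)$ for the two sides of the theorem. The original proof connects them by a zigzag that is natural in $\underline X$, and Boyde and Taggart [BT] use this property. Our proof gives it too.

**Proposition 1.** *Under (H), the functors $Z$ and $W$ are connected by a natural zigzag of homotopy equivalences.*

*Proof.* Let $\widetilde X$ be $X$ with an interval $[0,1]$ attached by $1\sim*$, based at the free end $0$. Collapsing the interval is a natural based homotopy equivalence $\widetilde X\to X$, and both $Z$ and $W$ preserve based homotopies.

The pair $(\widetilde X,0)$ has NDR data $(u,\rho_s)$ that are natural in $X$. On $X$, take $u=1$ and $\rho_s=\mathrm{id}$. On the interval, take

$$u(r)=\min(2r,1),\qquad \rho_s(r)=\max\big(0,(1+s)r-s\big).$$

The NDR data in (F1), the homotopy extensions in the lemma, and the retractions in (F2) are given by explicit formulas in the NDR data of the inputs [M, Chapter 6, §4]. The only other choices in Sections 3 and 4 are the orderings and the homotopies $c_s$ and $h_s$, which depend on $K$ alone. So the equivalence of Section 4 is natural when applied to the spaces $\widetilde X_i$. The required zigzag is

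$$Z(\underline X)\longleftarrow Z(\underline{\widetilde X})\longrightarrow W(\underline{\widetilde X})\longrightarrow W(\underline X).\qquad∎$$

### Cone decomposition

After their Theorem 4.1, Iriye and Kishimoto [IK2] raise the question whether the fat wedge filtration is a cone decomposition for arbitrary $\underline X$. They prove this when all $X_i=S^0$, and when all $X_i$ are suspensions [IK4, Theorem 4.2]. Up to homotopy, it always holds.

**Proposition 2.** *Let $K$ and $\underline X$ be arbitrary, without assuming (H). For nonempty $I$, base $|K_I|$ at a vertex. There is a based map $\psi\colon|K_I|\wedge\widehat X^I\to Z_I'$ such that*

$$Z_I\simeq Z_I'\cup_\psi C\big(|K_I|\wedge\widehat X^I\big)\quad\text{relative to }Z_I'.$$

*Proof.* Keep the notation of Section 4, where Step 1 did not use (H). Base $L_I$ and $D_I$ at the chosen vertex $v\in L_I$. Put

$$T=\{x\in P:\text{some }x_i=*\},\qquad V=\{v\}\times P\,\cup\,D_I\times T.$$

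The space $A$ is obtained from $V$ by attaching $L_I\times P$ along $\{v\}\times P\cup L_I\times T$. So $(A,V)$ is an NDR pair by (F1), and $A/V=L_I\wedge\widehat X^I$.

A contraction of $D_I$ fixing $v$ deforms $V$ into $\{v\}\times P$. A path from $v$ to the origin in $R_I$ then shows, as in Step 2, that $\mu|_V\colon V\to Z_I'$ is null. By homotopy extension, $\mu|_A$ factors up to homotopy through a based map $\psi\colon A/V\to Z_I'$. Step 1 and (F2) give

$$Z_I\simeq Z_I'\cup_\psi\big((D_I\times P)/V\big)=Z_I'\cup_\psi\big(D_I\wedge\widehat X^I\big)$$

relative to $Z_I'$. Finally, the unreduced cone $D_I$ is homotopy equivalent to the reduced cone $CL_I$ relative to $L_I$. ∎

Since these equivalences are relative to $Z_I'$, they glue. Thus the $k$-th stage of the filtration is homotopy equivalent, relative to the previous stage, to the mapping cone of a map from $\bigvee_{|I|=k}|K_I|\wedge\widehat X^I$.

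## References

Numbered statements in [IK2], [IK3] and [IK4] refer to the arXiv versions.

[BBCG] A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, *The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces*, Adv. Math. 225 (2010), 1634–1668.

[BP] V. M. Buchstaber and T. E. Panov, *Torus Actions and Their Applications in Topology and Combinatorics*, University Lecture Series 24, Amer. Math. Soc., 2002.

[BT] G. Boyde and N. Taggart, *The Goodwillie calculus of polyhedral products*, arXiv:2402.07774.

[GT] J. Grbić and S. Theriault, *The homotopy type of the polyhedral product for shifted complexes*, Adv. Math. 245 (2013), 690–715.

[IK1] K. Iriye and D. Kishimoto, *Decompositions of polyhedral products for shifted complexes*, Adv. Math. 245 (2013), 716–736.

[IK2] K. Iriye and D. Kishimoto, *Fat-wedge filtration and decomposition of polyhedral products*, Kyoto J. Math. 59 (2019), 1–51; arXiv:1412.4866.

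[IK3] K. Iriye and D. Kishimoto, *Golodness and polyhedral products for two dimensional simplicial complexes*, arXiv:1506.08970.

[IK4] K. Iriye and D. Kishimoto, *Whitehead products in moment-angle complexes*, J. Math. Soc. Japan 72 (2020), 1239–1257; arXiv:1807.00087.

[J] I. M. James, *On H-spaces and their homotopy groups*, Quart. J. Math. Oxford (2) 11 (1960), 161–179.

[M] J. P. May, *A Concise Course in Algebraic Topology*, University of Chicago Press, 1999.
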